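\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ccE}{\mathscr{E}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[B-splines: arbitrary supports and fewer symmetries]
{Characterizing B-splines: arbitrary supports and fewer symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

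\begin{abstract}
Let $F$ assign to knots $a_0<\cdots<a_k$ a distribution supported in
$[a_0,a_k]$. Suppose that $F$ obeys a two-term knot insertion rule and commutes,
up to scalar factors, with translations and dilations. For rational knots,
Kamont and Passenbrunner proved that $F$ consists of derivatives of B-splines if
its supports are wide enough, and that this can fail otherwise.

We treat all supports. The conclusion holds for all but a fraction $O(1/\nu)$ of
the tuples drawn from any $\nu$ knots, and this order is sharp. It holds for all
tuples if $F$ is continuous, and we determine exactly which supports allow
exceptions. For real-valued distributions the same is true for real knots. These
results come from a classification that does not assume dilation invariance and
also characterizes exponential B-splines. If the supports contain $a_0$ and
$a_k$, we describe all solutions without assuming any invariance.
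\end{abstract}

\maketitle

\section{Introduction}
Let $a_0<\cdots<a_k$ be real numbers, $k\geq1$. Up to a non-zero factor, the
B-spline of order $k$ with these knots is
\begin{equation}\label{eq:bspline}
 N(a_0,\ldots,a_k;t)=\sum_{i=0}^k\frac{(t-a_i)_+^{k-1}}{\prod_{j\neq i}(a_j-a_i)},
\end{equation}
see \cite{Schumaker}. For a single knot $x$ we let $N(x)$ be the Dirac measure
$\delta_x$. As a function of its knots, $N$ has four basic properties.
\begin{enumerate}
\item It is supported between its first and its last knot.
\item When a knot is inserted, the B-spline is a linear combination of the two
 B-splines with consecutive knots in the enlarged sequence.
\item Translating the knots translates the B-spline.
\item Dilating the knots dilates the B-spline, up to a factor.
\end{enumerate}
These properties are shared by the distributional derivatives
$D^nN(a_{k_\ell},\ldots,a_{k_r})$, for fixed $n\geq0$ and
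$0\leq k_\ell\leq k_r\leq k$.

Kamont and Passenbrunner \cite{KP} studied the converse. Let $F\not\equiv0$ map
rational knots to compactly supported distributions and satisfy (1)--(4). Put
\begin{equation}\label{eq:klkr}
 k_\ell=\min\supp F(0,1,\ldots,k),\qquad k_r=\max\supp F(0,1,\ldots,k).
\end{equation}
They proved that if $\max(k_\ell,k-k_r)\leq2$, then $F(a_0,\ldots,a_k)$ is always
a non-zero multiple of $D^nN(a_{k_\ell},\ldots,a_{k_r})$, for a fixed $n$
\cite[Theorem~2.2]{KP}. For narrower supports they obtained this conclusion on a
special set of tuples, which lies in a hyperplane \cite[Theorem~2.3]{KP}. They
also showed that it can fail at other tuples if $k_\ell<k_r$
\cite[Proposition~3.8]{KP}. Their characterization for real knots assumes that
$F$ is continuous.

Here we remove the restriction on the support. We show that the conclusion can
fail only on a sparse set of tuples, whose largest possible size we find up to a
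constant factor, and only at points of discontinuity of $F$. It never fails if
$k_\ell=k_r$. This settles the case of the uniqueness question (Q.2) of
\cite[Section~3.3]{KP} that was left open there. For real-valued distributions
all of this holds for real knots, so continuity is not needed in the
characterization of \cite{KP}. For complex-valued distributions it cannot be
dropped.

We also remove the symmetry assumptions. Without (4), under a non-vanishing
condition, every solution is built from a Green's function, a Haar space, and two
rules that say how the outer knots are discarded. Continuity, positivity or
smoothness then leads to exponential B-splines. Without both (3) and (4), the
solutions whose supports contain the two end knots are generalized divided
differences of a truncated kernel.

The proofs in \cite{KP} start from equidistant knots and rest on the description
of totally refinable distributions by Sun and Zhang \cite{SZ}. Related results on
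uniform grids are in \cite{LLS} and, for exponential splines, in \cite{DTU}. We
use dimension counts instead, and our proofs do not depend on these papers.
Divided differences with respect to a Haar space go back to Popoviciu (see
\cite{Brezinski}), and their use in constructing B-splines is classical
\cite[Chapter~9]{Schumaker}. Within the class of piecewise Chebyshevian spline
spaces, those with refinable B-spline bases were determined by Mazure
\cite{Mazure}. In our setting no piecewise structure is assumed.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:reduction}
replaces distributions by measures carried by the knots, and
Section~\ref{sec:general} classifies these measures. We study the exceptional
tuples in Section~\ref{sec:exceptional}, add dilation invariance in
Section~\ref{sec:dilation}, and treat mappings without invariance in
Section~\ref{sec:full}. The examples that prove sharpness are in
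Appendix~\ref{sec:appendix}.

\section{Main results}\label{sec:main}
Fix $k\geq1$ and a dense set $X\subset\bR$ of possible knots. Functions, measures,
distributions and polynomials have scalars in $\bF$, which is $\bR$ or $\bC$. Let
$\cP_k(X)$ be the set of tuples $a=(a_0,\ldots,a_k)$ in $X$ with
$a_0<\cdots<a_k$. We identify such a tuple with the set of its entries. We write
$f\doteq f'$ if $f$ is a non-zero multiple of $f'$.

Let $\ccE'(\bR)$ be the space of compactly supported distributions. We consider
the following conditions from \cite{KP} on a mapping $F:\cP_k(X)\to\ccE'(\bR)$.
\begin{enumerate}[(i)]
\item \emph{Support condition:} $\supp F(a)\subset[a_0,a_k]$.
\item \emph{Span condition:} if $\alpha\in\cP_{k+1}(X)$ and $a\subset\alpha$, then
 \[
  F(a)\in\lin\{F(\alpha_0,\ldots,\alpha_k),F(\alpha_1,\ldots,\alpha_{k+1})\}.
 \]
\item \emph{Translation invariance:} $X$ is an additive subgroup of $\bR$, and
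 $F(a+\tau)\in\lin\{F(a;\cdot-\tau)\}$ for all $\tau\in X$.
\item \emph{Dilation invariance:} $X$ is a subfield of $\bR$, and
 $F(\eta a)\in\lin\{F(a;\cdot/\eta)\}$ for all positive $\eta\in X$.
\end{enumerate}
Using also $-\tau$ and $1/\eta$, we see that (iii) and (iv) hold with $\doteq$.
Continuity of $F$ means continuity of $a\mapsto\langle F(a),\varphi\rangle$ for
every test function $\varphi$.

\begin{thm}[Arbitrary Support]\label{thm:main}
Let $X=\bQ$, or let $X=\bF=\bR$. Assume that $F\not\equiv0$ satisfies (i)--(iv).

Then $F(a)\neq0$ for every $a$, and the numbers $k_\ell,k_r$ in \eqref{eq:klkr}
are integers. There is an integer $n\geq0$ such that the set $E$ of tuples
violating
\begin{equation}\label{eq:conclusion}
 F(a)\doteq D^nN(a_{k_\ell},\ldots,a_{k_r})
\end{equation}
has the following properties.
\begin{enumerate}[(a)]
\item Of the $\binom{\nu}{k+1}$ tuples in any set of $\nu$ points of $X$, at most
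 $\frac{k^2}{2}\binom{\nu}{k}$ belong to $E$.
\item $F$ is discontinuous at every point of $E$.
\item $E$ is empty if $k_\ell=k_r$ or $\max(k_\ell,k-k_r)\leq2$.
\end{enumerate}
\end{thm}

The order $\nu^k$ in (a) and the range in (c) are best possible, and
\eqref{eq:conclusion} need not hold on any non-empty open set.

\begin{prop}\label{prop:sharp}
Let $X=\bQ$ or $X=\bR$, and let $0\leq k_\ell<k_r\leq k$ and $n\geq0$ be integers.
\begin{enumerate}[(a)]
\item If $\max(k_\ell,k-k_r)\geq3$, there is a solution of (i)--(iv) with these
 parameters such that, for every $\nu$, at least
 $\frac12\lfloor\nu/(k+2)\rfloor^k$ tuples in $\{1,\ldots,\nu\}$ belong to $E$.
\item If $\max(k_\ell,k-k_r)\geq4$, there is one for which $E$ is dense in
 $\cP_k(X)$.
\end{enumerate}
\end{prop}

The mapping in (a) is the one constructed in \cite[Example~2.5 and
Appendix~A]{KP}; we only count its exceptional tuples.

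\subsection{The general solution}
We now drop (iv). To exclude mappings such as the one that equals $N(a)$ for
$a_k-a_0\leq1$ and $0$ otherwise, we assume
\begin{enumerate}
\item[(v)] \emph{Non-vanishing:} $F(0,h,\ldots,kh)\neq0$ for arbitrarily large
 $h\in X$.
\end{enumerate}
In this subsection $X$ is a dense subgroup of $\bR$.

\begin{defin}\label{def:rule}
A \emph{left boundary rule} of rank $p$ assigns to every finite $S\subset X$ with
$|S|\geq k$ a $p$-dimensional subspace $B(S)$ of $\bF^S$, such that
\begin{enumerate}
\item[(B1)] the members of $B(S)$ vanish outside the first $k$ points of $S$;
\item[(B2)] $B(S)|_T\subset B(T)$ whenever $T\subset S$ and $|T|\geq k$;
\item[(B3)] $B(S+\tau)=\{u(\cdot-\tau):u\in B(S)\}$ for $\tau\in X$.
\end{enumerate}
The rule is \emph{standard at $S$} if $B(S)$ consists of the functions supported
on the first $p$ points of $S$, and \emph{standard} if this holds for all $S$. It
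is \emph{dilation invariant} if the analogue of (B3) holds for dilations by
positive $\eta\in X$. For \emph{right boundary rules}, replace ``first'' by
``last''.
\end{defin}

By (B1), (B2) and equality of dimensions, $B(S)$ consists of the extensions by
zero of the members of $B(K)$, where $K$ is the set of the first $k$ points of $S$.

\begin{defin}\label{def:data}
The data $(P,L,U,B^-,B^+)$ are \emph{admissible} if
\begin{enumerate}
\item[(A1)] $P$ and $L$ are non-zero coprime polynomials;
\item[(A2)] $U\subset\bF^X$ is a translation invariant space of finite dimension
 $m$, which contains the restrictions to $X$ of all solutions of $L(-D)u=0$;
\item[(A3)] $B^-$ and $B^+$ are a left and a right boundary rule, of ranks $p$ and
 $q$, such that $p+m+q=k$ and
 \[
  \bF^S=U|_S+B^-(S)+B^+(S)\qquad\text{whenever }|S|=k.
 \]
\end{enumerate}
We denote by $g$ the unique distribution supported in $[0,\infty)$ with
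$L(D)g=P(D)\delta_0$.
\end{defin}

Note that $\deg L\leq m$ by (A2). The sum in (A3) is direct, and restriction to
$S$ is injective on $U$.

\begin{thm}[Classification]\label{thm:class}
For admissible data and $a\in\cP_k(X)$, there is a non-zero measure $\mu_a$ on $a$,
unique up to a factor, that annihilates $U|_a+B^-(a)+B^+(a)$. The mappings
\begin{equation}\label{eq:rep}
 F(a)=g*\mu_a
\end{equation}
obtained in this way are exactly the solutions of (i)--(iii) and (v).
\end{thm}

An $m$-dimensional space $U\subset\bF^X$ is a \emph{Haar space} if $U|_T=\bF^T$
for every $T\subset X$ with $|T|=m$. In that case every $b\in\cP_m(X)$ carries a
non-zero measure $[b]_U$ that annihilates $U$. It is unique up to a factor and
\emph{charges} (gives non-zero mass to) every point of $b$. This is the divided
difference with respect to $U$.

\begin{thm}[No Dilation Invariance]\label{thm:trans}
Let $F$ be given by admissible data. Then $U$ is a Haar space. Call $a$
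\emph{exceptional} unless
\[
 F(a)\doteq g*[a_p,\ldots,a_{p+m}]_U.
\]
\begin{enumerate}[(a)]
\item Any set of $\nu$ points contains at most
 $\big(p(k-p)+q(k-q)\big)\binom{\nu}{k}$ exceptional tuples.
\item Equidistant tuples and points of continuity of $F$ are not exceptional.
\item Both boundary rules are standard, and no tuple is exceptional, if $m=0$, or
 if $\max(p,q)\leq1$, or if $\max(p,q)\leq2$ and the rules are dilation
 invariant.
\end{enumerate}
\end{thm}

The bound $\max(p,q)\leq1$ in (c) is also sharp, see Section~\ref{ss:ex1}. Outside
the range of (c) we describe the boundary rules by their axioms and do not list
them. Section~\ref{ss:ex3} shows how freely they can be chosen.

Let $Q$ be a polynomial of degree $m$ such that $U_Q=\ker Q(-D)$ is a Haar space
on $X$. Let $G_Q$ be the fundamental solution of $Q(D)$ supported in $[0,\infty)$.
Then $N_Q(b)=G_Q*[b]_{U_Q}$ is the \emph{exponential B-spline} with knots
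$b\in\cP_m(X)$.

\begin{cor}[Exponential B-Splines]\label{cor:exp}
Let $F$ satisfy (i)--(iii) and (v), with data as in Theorem~\ref{thm:class}.
\begin{enumerate}[(a)]
\item If $F$ is continuous, there are polynomials $P_1$ and $Q$, with $\deg Q=m$,
 such that $F(a)\doteq P_1(D)N_Q(a_p,\ldots,a_{p+m})$ for all $a$.
\item If $F(a)\geq0$ for all equidistant $a$, then $L$ has degree $m$ and only
 real zeros, and $F(a)\doteq N_L(a_p,\ldots,a_{p+m})$ for all non-exceptional $a$.
\item If $k\geq2$ and $F(a)\in C^{k-2}$ for one tuple $a$, then $\deg L=k$ and
 $F(a)\doteq N_L(a)$ for all $a$.
\end{enumerate}
\end{cor}

The next theorem identifies the dilation invariant solutions over any field of
knots.

\begin{thm}[Dilation Invariance]\label{thm:dil}
Let $X$ be a subfield of $\bR$. A mapping $F\not\equiv0$ satisfies (i)--(iv) if
and only if it is given by admissible data in which $P(z)/L(z)=z^r$ with
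$r\in\bZ$, the boundary rules are dilation invariant, and
\[
 U=\lin\{\sigma^j:0\leq j<m\}
\]
for a field embedding $\sigma:X\to\bF$. Here $\sigma^j(x)=\sigma(x)^j$.
\end{thm}

\begin{example}
The assumption on $X$ and $\bF$ in Theorem~\ref{thm:main} cannot be dropped. Let
$k\geq2$ and let $\sigma:X\to\bF$ be an embedding other than the identity. Such
embeddings exist for $X=\bQ(\sqrt2)$ and, by the axiom of choice, for $X=\bR$,
$\bF=\bC$. Taking $m=k$ and $r=-1$ gives the solution obtained by applying
$\sigma$ to the values of the step function $D^{k-1}N(a)$. It has $k_\ell=0$ and
$k_r=k$. If \eqref{eq:conclusion} held for all $a$, the function $x$ would belong
to $U$, so that $x=\pi(\sigma(x))$ for a polynomial $\pi$. Rational values of $x$
force $\pi(t)=t$, and then $\sigma$ would be the identity.
\end{example}

\subsection{Mappings without invariance}
If the supports reach both end knots, the span condition alone determines the form
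of $F$.

\begin{thm}[No Invariance]\label{thm:full}
Let $X$ be any dense subset of $\bR$. The following are equivalent.
\begin{enumerate}
\item $F$ satisfies (ii), and $\min\supp F(a)=a_0$ and $\max\supp F(a)=a_k$ for
 all $a$.
\item There are a Haar space $U$ on $X$ with basis $u_1,\ldots,u_k$, distributions
 $v_1,\ldots,v_k$ on $\bR$, and for every $x\in X$ a decomposition
 \[
  \sum_{j=1}^ku_j(x)v_j=g_x^++g_x^-,\qquad \min\supp g_x^+=x=\max\supp g_x^-,
 \]
 such that $F(a)\doteq\sum_ic_ig_{a_i}^+$, where
 $\sum_ic_i\delta_{a_i}=[a]_U$.
\end{enumerate}
\end{thm}

Formula \eqref{eq:bspline} is the case $\sum_ju_j(x)v_j(t)=(t-x)^{k-1}$.

\begin{rem}
One cannot give up both translation invariance and the condition on the end knots.
Let $k=1$ and $X=\bQ$, and let $(t_j)$ be a dense sequence of irrationals. Put
$F(a_0,a_1)=\delta_{t_j}$, where $j$ is least with $a_0<t_j<a_1$. This mapping
satisfies (i) and (ii) and never vanishes. It is locally constant, so it is not of
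the form $c_0g_{a_0}+c_1g_{a_1}$ with a linearly independent family $(g_x)$.
\end{rem}

\section{Reduction to measures on the knots}\label{sec:reduction}
A \emph{window} of a finite set $S\subset X$ is a tuple of $k+1$ consecutive points
of $S$. For $Y\subset X$ put $V_F(Y)=\lin\{F(a):a\subset Y\}$.

\begin{lem}\label{lem:windows}
Let $F$ satisfy (ii), and let $S$ be finite with $|S|\geq k$. Then $V_F(S)$ is
spanned by the values of $F$ at the windows of $S$. In particular,
$\dim V_F(S)\leq|S|-k$.
\end{lem}
\begin{proof}
If $a\subset S$ is not a window, insert a point of $S\setminus a$ that lies between
$a_0$ and $a_k$. By (ii), $F(a)$ is a combination of the values at two tuples whose
convex hulls contain fewer points of $S$. The claim follows by induction on this
number.
\end{proof}

We write $\widehat f(z)=\langle f,e^{-z\,\cdot}\rangle$ for $f\in\ccE'(\bR)$. Since
this transform is entire, convolution in $\ccE'(\bR)$ has no zero divisors.

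\begin{prop}\label{prop:reduction}
Let $F\not\equiv0$ satisfy (i)--(iii).

Then there are non-zero coprime polynomials $P,L$ and measures $\mu_a$ on $a$ such
that $F(a)=g*\mu_a$ for all $a$. The mapping $a\mapsto\mu_a$ satisfies (i)--(iii),
and every $\mu_a$ annihilates $\ker L(-D)$.
\end{prop}

Part I of the proof is a local version of the classical description of
finite-dimensional translation invariant spaces \cite{AK}. Part II uses the
familiar count with F{\o}lner sets.

\begin{proof}
\textsc{Part I: The polynomial $L$.}
For a bounded open interval $J$, let $H(J)$ be the space of restrictions to $J$ of
the members of $V_F(X\setminus J)$. A finite subset of $X\setminus J$ has at most
$k$ windows with points on both sides of $J$. So (i) and Lemma~\ref{lem:windows}
give $\dim H(J)\leq k$.

Fix $a$, and let $\overline J\subset(a_i,a_{i+1})$. By (iii),
$F(a;\cdot-\tau)|_J\in H(J)$ for all small $\tau\in X$. Passing to the limit in
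difference quotients, we get $D^jF(a)|_J\in H(J)$ for all $j\geq0$. Hence $F(a)$
solves a non-trivial linear differential equation with constant coefficients on
$J$. It follows that on $(a_i,a_{i+1})$ it coincides with an exponential
polynomial $\gamma$.

The space $W_\gamma=\lin\{D^j\gamma:j\geq0\}$ is invariant under all translations,
and $W_\gamma|_J\subset H(J)$. By (iii), $W_\gamma|_{J_0}\subset H(J_0)$ for every
sufficiently short open interval $J_0$ around $0$. So every finite sum of such
spaces has dimension at most $k$. The same is then true for the sum $W$ of all of
them, over all $a$ and $i$. As $DW\subset W$, there is a polynomial $L\neq0$ with
$L(D)W=0$. Thus
\[
 L(D)F(a)=\sum_{i=0}^kP_{a,i}(D)\delta_{a_i}
\]
with polynomials $P_{a,i}$. They are not all zero if $F(a)\neq0$.

\textsc{Part II: The polynomial $P$.}
Let $F(a)\neq0$ and $F(b)\neq0$. The group generated by $a\cup b$ is isomorphic to
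some $\bZ^d$. A large box $\Phi$ in it satisfies $|\Phi+(a\cup b)|<2|\Phi|$. The
$2|\Phi|$ translates of $F(a)$ and $F(b)$ by elements of $\Phi$ lie in
$V_F(\Phi+(a\cup b))$, so they are linearly dependent. Hence
\[
 \rho*F(a)=\rho'*F(b)
\]
with finitely supported measures $\rho,\rho'$ that are not both zero, and
therefore both non-zero.

For a linear functional $\lambda$ on the space of polynomials, put
$\lambda_a=\sum_i\lambda(P_{a,i})\delta_{a_i}$. Applying $L(D)$ to the last
identity gives $\rho*\lambda_a=\rho'*\lambda_b$. For two functionals
$\lambda,\lambda'$ we obtain
\[
 \rho*\lambda_a*\lambda'_b=\rho'*\lambda_b*\lambda'_b=\rho*\lambda'_a*\lambda_b,
 \qquad\text{so}\qquad\lambda_a*\lambda'_b=\lambda'_a*\lambda_b.
\]
If $b_k-b_0$ is smaller than every gap of $a$, the sums $a_i+b_j$ are distinct.
Then $\lambda(P_{a,i})\lambda'(P_{b,j})=\lambda'(P_{a,i})\lambda(P_{b,j})$, so
$P_{a,i}$ and $P_{b,j}$ are linearly dependent for all $i,j$.

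By Lemma~\ref{lem:windows} there are tuples $b$ of arbitrarily small diameter with
$F(b)\neq0$, so any two tuples can be compared with the same $b$. Therefore all
$P_{a,i}$ are multiples of one polynomial $P\neq0$. This means that there are
measures $\mu_a$ on $a$ with
\begin{equation}\label{eq:LP}
 L(D)F(a)=P(D)\mu_a,\qquad\text{that is,}\qquad
 L\,\widehat{F(a)}=P\,\widehat{\mu_a}.
\end{equation}
We may cancel common factors of $P$ and $L$. Then $\widehat{\mu_a}/L$ is entire,
which says that $\mu_a$ annihilates $\ker L(-D)$. Convolving \eqref{eq:LP} with
$G_L$ gives $F(a)=g*\mu_a$. Finally, $\mu\mapsto g*\mu$ is injective on finitely
supported measures and commutes with translations. So $a\mapsto\mu_a$ inherits
(ii) and (iii).
\end{proof}

\section{General partitions and the proof of Theorem~\ref{thm:class}}
\label{sec:general}
Let $F$ satisfy (i)--(iii) and (v), and take $\mu_a$ from
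Proposition~\ref{prop:reduction}. For $Y\subset X$ put
\[
 V(Y)=\lin\{\mu_a:a\subset Y\},\qquad
 A(Y)=\{u\in\bF^Y:\langle\mu,u\rangle=0\text{ for all }\mu\in V(Y)\},
\]
and let $U=A(X)$. This space is translation invariant.

\begin{lem}\label{lem:dim}
If $S$ is finite and $|S|\geq k$, then $\dim V(S)=|S|-k$ and $\dim A(S)=k$. In
particular, $\mu_a\neq0$ for all $a$.
\end{lem}
\begin{proof}
Suppose that the measures of the windows of $S$ are linearly dependent. By (v),
choose $h>\max S-\min S$ with $\mu_{(0,h,\ldots,kh)}\neq0$. Put
$S_\nu=S+\{0,h,\ldots,(\nu-1)h\}$.

The set $S_\nu$ consists of $\nu$ consecutive translates of $S$. They give $\nu$
disjoint groups of windows with dependent measures, so
$\dim V(S_\nu)\leq\nu|S|-k-\nu$. It is also the disjoint union of $|S|$ arithmetic
progressions of step $h$. Each of them carries $\nu-k$ linearly independent
translates of $\mu_{(0,h,\ldots,kh)}$, so $\dim V(S_\nu)\geq|S|(\nu-k)$. These
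bounds are incompatible for large $\nu$.
\end{proof}

A point $s$ of a finite set $S$ is \emph{inner} if $S$ has at least $k$ points on
each side of $s$. The idea of the next proof is close to that of
\cite[Lemma~4.6]{KP}.

\begin{lem}\label{lem:inner}
If $s$ is inner in $S$, then
\[
 V(S\setminus\{s\})=\{\mu\in V(S):\mu(\{s\})=0\},
\]
and the restriction $A(S)\to A(S\setminus\{s\})$ is bijective.
\end{lem}
\begin{proof}
Take $h\in X$ with $h>\max S-\min S$, and put $S'=S\cup\{s+jh:|j|\leq k\}$. A
suitable translate of $\mu_{(0,h,\ldots,kh)}$ belongs to $V(S')$ and charges $s$.
So the measure of some window of $S'$ charges $s$. Since $s$ is inner in $S$, this
is a window of $S$.

Thus $\mu\mapsto\mu(\{s\})$ is a non-zero functional on $V(S)$. Its kernel contains
$V(S\setminus\{s\})$ and has the same dimension, by Lemma~\ref{lem:dim}. Moreover,
the indicator of $s$ is not in $A(S)$. So the restriction is an injective map
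between spaces of dimension $k$.
\end{proof}

\begin{lem}\label{lem:local}
Let $I=X\cap(\alpha,\beta)$ with $\alpha<\beta$. Then the restriction $U\to A(I)$
is bijective.
\end{lem}
\begin{proof}
Take $h\in X$ with $0<(k+1)h<\beta-\alpha$. On each coset $x+h\bZ$, a member of
$U$ satisfies a non-trivial linear recurrence of order at most $k$ with constant
coefficients. Each coset has $k$ consecutive points in $I$. So the restriction is
injective.

For surjectivity it suffices to show that every $\mu\in V(X)$ supported in $I$
belongs to $V(I)$. Indeed, a member of $A(I)$, viewed as a functional on the
finitely supported measures on $I$, then extends to a functional on the finitely
supported measures on $X$ that vanishes on $V(X)$.

So let $0\neq\mu\in V(S)$ with $S$ finite and $\supp\mu\subset I$. Put
$x=\min\supp\mu$ and $y=\max\supp\mu$. Choose a positive $h\in X$ with
$[x-2kh,y+2kh]\subset(\alpha,\beta)$, and let
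\[
 S'=\{x-jh:1\leq j\leq\nu\}\cup\supp\mu\cup\{y+jh:1\leq j\leq\nu\},
\]
where $\nu$ is so large that $S'$ has $k$ points on each side of $S$. We have
$\mu\in V(S\cup S')$. By Lemma~\ref{lem:inner} we may delete the points of
$S\setminus S'$ one by one, so $\mu\in V(S')$.

Expand $\mu$ in the measures of the windows of $S'$, and let $w$ be the first
window with a non-zero coefficient. Suppose that $w_0<x-2kh$. Then $w$ is
equidistant and $t=\min\supp\mu_w<x-kh$. Every later window either is a translate
of $w$ to the right or starts after $x-kh$, so its measure does not charge $t$.
Hence $\mu$ charges $t<x$, which is false. Thus $w_0\geq x-2kh$. In the same way,
the last window that occurs ends at or before $y+2kh$. So $\mu\in V(I)$.
\end{proof}

We now construct the boundary rules. For a set $K$ of $k$ points, put
$K^\to=K\cup\{x\in X:x>\max K\}$ and
\[
 B_K^-=\{u\in\bF^X:u=0\text{ outside }K,\ u|_{K^\to}\in A(K^\to)\}.
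\]
Define $B_K^+$ in the same way from $K\cup\{x\in X:x<\min K\}$. We write $K<K'$ if
$\max K<\min K'$.

\begin{lem}\label{lem:split}
Let $K<K'$ be sets of $k$ points. Then
\[
 A(K\cup K')=(U+B_K^-+B_{K'}^+)|_{K\cup K'},\qquad
 \dim U+\dim B_K^-+\dim B_{K'}^+=k.
\]
\end{lem}
\begin{proof}
Let $I=X\cap(\max K,\min K')$ and $Y=K\cup I\cup K'$. By Lemma~\ref{lem:inner}, a
member of $A(K\cup K')$ has a unique extension in $A(S)$ for every finite $S$ with
$K\cup K'\subset S\subset Y$. So $A(Y)\to A(K\cup K')$ is bijective, and
$\dim A(Y)=k$. It remains to show that the map
\[
 U\oplus B_K^-\oplus B_{K'}^+\to A(Y),\qquad(u,u^-,u^+)\mapsto(u+u^-+u^+)|_Y,
\]
is bijective. Injectivity follows by restricting to $I$ and using
Lemma~\ref{lem:local}.

Let $u\in A(Y)$. By Lemma~\ref{lem:local} we may subtract a member of $U$ and assume
that $u=0$ on $I$. Let $u^-$ equal $u$ on $K$ and $0$ elsewhere. Given
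$a\subset K^\to$, let $S$ be the union of $K$, $a$ and $k$ points of $I$. A window
of $S$ that meets $K$ lies in $K\cup I$, where $u^-=u$. On the other windows $u^-$
vanishes. By Lemma~\ref{lem:windows}, $\langle\mu_a,u^-\rangle=0$. Thus
$u^-\in B_K^-$. Likewise, the part of $u$ on $K'$ belongs to $B_{K'}^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\textsc{Part I: Every solution comes from admissible data.}
Proposition~\ref{prop:reduction} and Lemma~\ref{lem:split} give \eqref{eq:rep},
(A1) and (A2). Any two sets $K$ lie to the left of a common $K'$. So, by
Lemma~\ref{lem:split}, $p=\dim B_K^-$ does not depend on $K$. The same holds for
$q=\dim B_K^+$, and $p+m+q=k$.

Put $B^-(S)=B_K^-|_S$, where $K$ consists of the first $k$ points of $S$. Then (B1)
and (B3) hold. For (B2), let $K_1$ consist of the first $k$ points of $T\subset S$,
and let $u\in B_K^-$. We have $K\cap T\subset K_1$ and $K_1^\to\subset K^\to$. The
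function $u\mathbf 1_T$ vanishes outside $K_1$ and agrees with $u$ on $K_1^\to$, so
it belongs to $B_{K_1}^-$. Thus $B^-$ is a left boundary rule. We define $B^+$
symmetrically. By construction, $\mu_a$ annihilates $U|_a+B^-(a)+B^+(a)$.

To prove (A3), let $K<S<K'$ be sets of $k$ points, and consider
\[
 A(K\cup S)\oplus A(S\cup K')\to\bF^S,\qquad(u,u')\mapsto u|_S-u'|_S.
\]
Every window of $K\cup S\cup K'$ lies in $K\cup S$ or in $S\cup K'$. So the kernel
is isomorphic to $A(K\cup S\cup K')$ and has dimension $k$. The domain has
dimension $2k$, so the map is onto. By Lemma~\ref{lem:split}, its image is
$U|_S+B^+(S)+B^-(S)$.

\textsc{Part II: Admissible data give a solution.}
For finite $S$ with $|S|\geq k$, the sum $U|_S+B^-(S)+B^+(S)$ is direct and has
dimension $k$. This follows from (B2) and (A3) by restricting to all $k$-point
subsets of $S$. Let $V'(S)$ be the space of measures on $S$ that annihilate this
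sum. Then $\dim V'(S)=|S|-k$, which gives existence and uniqueness of $\mu_a$. By
(B2), $V'(T)\subset V'(S)$ for $T\subset S$.

Let $|S|=k+2$, let $a'$ and $a''$ be the first and second window of $S$, and put
$T=a'\cap a''$. If $\mu_{a'}\doteq\mu_{a''}$, this measure is supported in $T$. It
annihilates $U|_T$, $B^+(a')|_T=B^+(T)$ and $B^-(a'')|_T=B^-(T)$, contrary to (A3).
So $\mu_{a'}$ and $\mu_{a''}$ span $V'(S)$, which proves (ii).

Conditions (iii) and (v) are immediate, and $g*\mu_a=0$ on $(-\infty,a_0)$. On
$(0,\infty)$, $g$ equals a solution $\gamma$ of $L(D)\gamma=0$. For $t>a_k$ we thus
have $(g*\mu_a)(t)=\langle\mu_a,\gamma(t-\cdot)\rangle=0$ by (A2). This proves (i).
\end{proof}

\section{Exceptional tuples --- The proof of Theorem~\ref{thm:trans}}
\label{sec:exceptional}
We state the lemmas for a left boundary rule $B$ of rank $p$. Their mirror images
hold for right rules. For a finite set $S=\{s_0<s_1<\cdots\}$ with $|S|\geq k$, put
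\[
 C(S)=\{\max\supp u:0\neq u\in B(S)\}.
\]
By Gaussian elimination, $C(S)$ has exactly $p$ elements. It lies among the first
$k$ points of $S$ and depends only on them. The rule is standard at $S$ if and only
if $s_j\in C(S)$ for all $j<p$. By (B2),
\begin{equation}\label{eq:heredity}
 C(S)\cap T\subset C(T)\qquad\text{for }T\subset S,\ |T|\geq k.
\end{equation}
In the theory of choice functions, \eqref{eq:heredity} is known as Chernoff's
condition \cite{Chernoff}.

\begin{lem}\label{lem:count}
Let $j<p$. Fix all points of $S$ except $s_j$, and let $s_j$ vary without changing
its position in the order. Then $s_j\notin C(S)$ for at most $k-p$ values of $s_j$.
\end{lem}
\begin{proof}
Suppose that there are $k-p+1$ such values, and let $S'$ be the union of the
corresponding sets $S$. By \eqref{eq:heredity}, none of these values is in $C(S')$.
All of them are among the first $k$ points of $S'$, since $j+(k-p+1)\leq k$. This
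leaves only $p-1$ points for $C(S')$, a contradiction.
\end{proof}

Now fix admissible data. Call $S$ \emph{regular} if $B^-$ and $B^+$ are both
standard at $S$.

\begin{lem}\label{lem:move}
Every finite $S$ with $|S|\geq k$ can be made regular by moving its first $p$ and
last $q$ points arbitrarily little within $X$. By moving only the last $q$ points,
we can make $B^+$ standard at $S$.
\end{lem}
\begin{proof}
Let each of the $d=p+q$ points range over $\nu$ nearby values. By
Lemma~\ref{lem:count}, at most $dk\nu^{d-1}$ of the $\nu^d$ choices are not
regular. Take $\nu>dk$. The second claim follows in the same way with $d=q$.
\end{proof}

\begin{lem}\label{lem:delay}
Let $|S|>k$, and suppose that $s_j\notin C(S)$ for some $j<p$. Put
$T=\{s_0,\ldots,s_j\}$.
\begin{enumerate}[(a)]
\item If $Y\subset X\cap(s_j,s_{j+1})$ is finite and $|T\cup Y|\geq k$, then every
 member of $B(T\cup Y)$ vanishes at $s_j$.
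\item We have $j\geq1$. If $B$ is dilation invariant, then $j\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:heredity}, $s_j\notin C(S\cup Y)$. The sets $S\cup Y$ and $T\cup Y$
have the same first $k$ points. So
\begin{equation}\label{eq:delay}
 s_j\notin C(T\cup Y)\qquad\text{for all $Y$ as in (a)}.
\end{equation}

(a) Let $u\in B(T\cup Y)$. Choose a set $Y'\subset X\cap(s_j,s_{j+1})$ of $k$ points
to the right of $Y$. Extend $u$ by zero to $Y'$, and then restrict it to
$T\cup Y'$. The result belongs to $B(T\cup Y')$ and vanishes to the right of $s_j$.
By \eqref{eq:delay} for $Y'$, it also vanishes at $s_j$.

(b) Fix $Y$ as in (a) with $|Y|=k$. If $j=0$, let $\phi$ be a translation by an
element of $X$. If $j=1$ and $B$ is dilation invariant, let
$\phi(x)=s_0+\eta(x-s_0)$ with positive $\eta\in X$. For $\phi$ close to the
identity we have $\phi^{-1}(Y)\subset(s_j,s_{j+1})$. Invariance and
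\eqref{eq:delay} then give
\[
 \phi(s_j)\notin C\big(\{s_0,\ldots,s_{j-1},\phi(s_j)\}\cup Y\big).
\]
This holds for infinitely many values of $\phi(s_j)$, contrary to
Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $T$ have $m\geq1$ points. By Lemma~\ref{lem:move} we can add $p$ points on the
left and $q$ points on the right to obtain a regular set $S$. Restricting (A3) to
$T$ gives $U|_T=\bF^T$. So $U$ is a Haar space.

If $a$ is regular, $\mu_a$ is supported on $a_p,\ldots,a_{p+m}$ and annihilates
$U$. Hence regular tuples are not exceptional.

(a) For each $j<p$, the map $a\mapsto a\setminus\{a_j\}$ is at most $(k-p)$-to-one
on the tuples with $a_j\notin C(a)$, by Lemma~\ref{lem:count}. Sum over $j$ and add
the corresponding count for $B^+$.

(b) By Lemma~\ref{lem:move}, every $a$ is a limit of regular tuples with the same
entries $a_p,\ldots,a_{p+m}$. The values of $F$ at these tuples lie on the line
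spanned by $g*[a_p,\ldots,a_{p+m}]_U$. If $F$ is continuous at $a$, then so does
$F(a)$, which is not zero.

Now let $a$ be equidistant with step $h$. Let $a_i$ and $a_{i'}$ be the first and
the last point charged by $\mu_a$, and put $S=\{a_0+jh:0\leq j\leq2k\}$. Suppose
that $u\in B^-(S)$ has $\max\supp u=a_0+jh$ with $i\leq j<k$. The supports of $u$
and of $\mu_{a+(j-i)h}$ then meet in exactly one point. This is impossible, since
that measure annihilates $u$. So $C(S)$ lies among the first $i$ points of $S$, and
$p\leq i$. Symmetrically $q\leq k-i'$, and the Haar property gives $m\leq i'-i$.
Since $p+m+q=k$, equality holds in all three. Hence $C(S)$ consists of the first
$p$ points, and likewise on the right. So $a$ is regular.

(c) Suppose that one rule, say $B^-$, is not standard. Then it satisfies the
hypothesis of Lemma~\ref{lem:delay} for some $S$ and $j$. Part (b) of that lemma
gives $p\geq2$, and $p\geq3$ under dilation invariance.

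It remains to exclude $m=0$. Choose $Y$ as in the lemma with $|T\cup Y|=k$. Since
$|Y|=k-j-1\geq q$, Lemma~\ref{lem:move} lets us assume that $B^+$ is standard at
$T\cup Y$. Then all members of $B^-(T\cup Y)+B^+(T\cup Y)$ vanish at $s_j$. By
(A3), $m\geq1$.
\end{proof}

\begin{rem}
The proof of (b) shows that arithmetic progressions with at least $k$ points are
regular. By \eqref{eq:heredity}, so is every tuple that lies in such a progression
and contains its first $p$ and last $q$ points. This includes the tuples of
\cite[Theorem~2.3]{KP}.
\end{rem}

From now on, $T_h$ denotes the translation $u\mapsto u(\cdot+h)$ on $U$.

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
If $m=0$, then $L$ is constant and $F(a)\doteq P(D)\delta_{a_p}$, so (a) and (b)
are clear. In their proofs we therefore assume $m\geq1$.

(a) No tuple is exceptional. Write $\mu_a=\sum_ic_i(a)\delta_{a_i}$. Let $\psi$ be
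a test function with $P(-D)\psi=1$ near $a_i$ and $\psi=0$ near the other knots. By
\eqref{eq:LP}, $c_i(b)=\langle F(b),L(-D)\psi\rangle$ for $b$ near $a$, so $c_i$ is
continuous. For $u\in U$, solve $\sum_ic_i(a)u(a_i)=0$ for $u(a_p)$ and vary only
$a_p$. This shows that $u$ is continuous on $X$.

Thus $h\mapsto T_h$ is a continuous homomorphism from $X$ to $GL(U)$. It extends
continuously to $\bR$, so $T_h=e^{h\Theta}$ for an operator $\Theta$. Since
$u(x)=(e^{x\Theta}u)(0)$, we get $U=U_Q$ with $Q(z)=\det(z+\Theta)$. By (A2), $L$
divides $Q$, and $g=P_1(D)G_Q$ with $P_1=PQ/L$.

(b) Let $F_h=F(0,h,\ldots,kh)$, and let $\mu_h$ be the corresponding measure. Then
$F_h$ is a non-zero positive measure on an interval of length $mh$, say with
midpoint $t_0$. The real part of $e^{zt_0}\widehat{F_h}(z)$ is positive in the strip
\[
 \Sigma_h=\{z:|\operatorname{Im}z|<\pi/(mh)\},
\]
so $\widehat{F_h}$ has no zeros there. A zero of $P$ is a zero of every
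$\widehat{F_h}$ by \eqref{eq:LP}, and it lies in $\Sigma_h$ for small $h$. Hence $P$
is constant.

Let $w_1(h),\ldots,w_m(h)$ be the complex eigenvalues of $T_h$. By the
Cayley--Hamilton theorem and Theorem~\ref{thm:trans}(b),
\[
 \widehat{\mu_h}(z)\doteq e^{-phz}\prod_{j=1}^m\big(e^{-hz}-w_j(h)\big).
\]
Since $T_{\nu h}=T_h^\nu$, Dirichlet's approximation theorem gives arbitrarily
large $h\in X$ with $|\arg w_j(h)|<\pi/m$ for all $j$. For such $h$, each factor has
a zero in $\Sigma_h$. By \eqref{eq:LP}, $L$ then has at least $m$ zeros in
$\Sigma_h$, counted with multiplicity. So $\deg L=m$ and $U=U_L$. Letting
$h\to\infty$ shows that the zeros of $L$ are real.

(c) Near a point $a_i$ charged by $\mu_a$, the distribution $F(a)$ is a non-zero
multiple of $g(\cdot-a_i)$ plus a smooth function. So $g\in C^{k-2}$. Put
$d=\deg L-\deg P$. If $d\leq0$, then $g$ is not a function. If $d\geq1$, then
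$D^{d-1}g$ jumps at $0$. Thus $k\leq d\leq\deg L\leq m\leq k$. It follows that $P$
is constant, $U=U_L$ and $p=q=0$.
\end{proof}

\section{Dilation invariance --- The proof of Theorem~\ref{thm:main}}
\label{sec:dilation}

\begin{lem}\label{lem:sigma}
Let $X$ be a subfield of $\bR$. Let $U$ be an $m$-dimensional Haar space on $X$
that is invariant under translations and positive dilations. Then
$U=\lin\{\sigma^j:0\leq j<m\}$ for a field embedding $\sigma:X\to\bF$.
\end{lem}
\begin{proof}
Consider the commuting operators $T_h$ on $U$, complexified if $\bF=\bR$. Their
common eigenvectors are the multiples of those homomorphisms
$\chi:X\to\bC\setminus\{0\}$ that lie in this space. There are finitely many such
$\chi$, and the substitution $x\mapsto2x$ permutes them. So $\chi(2^\nu x)=\chi(x)$
for some $\nu\geq1$ and all $x$. Then $\chi((2^\nu-1)x)=1$ for all $x$, that is,
$\chi=1$. Hence every $T_h$ is unipotent. For $m\leq1$ this finishes the proof,
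with $\sigma$ the identity. Let $m\geq2$.

The operators $\Theta_h=\log T_h$ are nilpotent, commute, and are additive in $h$.
By the Haar property, the difference of order $m-1$ at the points $0,\ldots,m-1$
does not annihilate $U$. So $\Theta_1^{m-1}\neq0$, and $\Theta_1$ is a single
Jordan block. Since $\Theta_h$ commutes with it,
\[
 \Theta_h=\sum_{j=1}^{m-1}\sigma_j(h)\Theta_1^j
\]
with unique scalars $\sigma_j(h)\in\bF$.

The dilation $(J_\eta u)(x)=u(\eta x)$ satisfies
$J_\eta^{-1}\Theta_hJ_\eta=\Theta_{\eta h}$. For $\eta=2$ this gives
$2^j\sigma_j(h)=2\sigma_j(h)$. So $\Theta_h=\sigma(h)\Theta_1$, where
$\sigma=\sigma_1$ is additive and $\sigma(1)=1$. For general $\eta>0$ it now gives
$\sigma(\eta h)=\sigma(\eta)\sigma(h)$. Hence $\sigma$ is a field embedding.
Finally, for $u\in U$,
\[
 u(x)=(T_xu)(0)=\sum_{j<m}\frac{\sigma(x)^j}{j!}(\Theta_1^ju)(0),
\]
and the claim follows by comparing dimensions.
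\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dil}]
Data of the stated form satisfy (iv), because $g$ is homogeneous and $U$, $B^-$,
$B^+$ are dilation invariant.

Conversely, let $F\not\equiv0$ satisfy (i)--(iv), and apply
Proposition~\ref{prop:reduction}. Some $\mu_a$ charges a point $s$. For small
positive $h\in X$, all windows of $a\cup\{s+jh:|j|\leq k\}$ that contain $s$ are
equidistant. By Lemma~\ref{lem:windows}, one of them has a non-zero measure. With
(iii) and (iv) this gives (v). So $F$ comes from the admissible data constructed in
Section~\ref{sec:general}.

Put $R=P/L$, $\mu_a=\sum_ic_i\delta_{a_i}$ and
$\mu_{\eta a}=\sum_ic_i'\delta_{\eta a_i}$. By (iv) and \eqref{eq:LP}, there is a
constant $c\neq0$ with
\[
 R(z)\sum_ic_i'e^{-\eta a_iz}=cR(\eta z)\sum_ic_ie^{-\eta a_iz}.
\]
Distinct exponentials are linearly independent over the rational functions, so
$c_i'R(z)=c\,c_iR(\eta z)$ for all $i$. Thus $R(\eta z)/R(z)$ is constant, and $R$
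has no zeros or poles outside $0$. After rescaling the measures, $R(z)=z^r$.
Moreover, $(c_i')$ is a multiple of $(c_i)$, so $a\mapsto\mu_a$ satisfies (iv).
Hence $U$, $B^-$ and $B^+$ are dilation invariant. By Theorem~\ref{thm:trans}, $U$
is a Haar space, and Lemma~\ref{lem:sigma} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the data of Theorem~\ref{thm:dil}. Then $F(a)\neq0$ for all $a$. If $X=\bQ$,
then $\sigma$ is the identity. The same is true if $X=\bF=\bR$, because $\sigma$
preserves squares and hence order. So $U$ is the space of polynomials of degree
less than $m$, and $[b]_U\doteq D^mN(b)$ by \eqref{eq:bspline}.

Since $\deg L\leq m$, the integer $n=r+m$ is non-negative, and
$g*[b]_U\doteq D^nN(b)$. The tuple $(0,1,\ldots,k)$ is not exceptional, so
$k_\ell=p$ and $k_r=p+m=k-q$. Thus $E$ is the set of exceptional tuples. All three
assertions follow from Theorem~\ref{thm:trans}, since $p(k-p)+q(k-q)\leq k^2/2$.
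\end{proof}

\section{Mappings without invariance --- The proof of Theorem~\ref{thm:full}}
\label{sec:full}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Assume (2). We have $\sum_ic_ig_{a_i}^+=-\sum_ic_ig_{a_i}^-$ and $c_0c_k\neq0$,
which gives the end points of the support. The measures on $k+2$ points that
annihilate $U$ form a two-dimensional space. The divided differences of the two
windows are linearly independent in it, which gives (ii).

Now assume (1).

\textsc{Part I: The distributions $g_x^+$.}
Let $K$ and $K'$ be sets of $k$ points to the right of $x$. On
$(-\infty,\min(K\cup K'))$, the values of $F$ at all windows of
$\{x\}\cup K\cup K'$ except the first vanish. So
$F(\{x\}\cup K)\doteq F(\{x\}\cup K')$ on this interval. Letting $\min K\to\infty$,
we obtain a distribution $g_x^+$ on $\bR$ with $\min\supp g_x^+=x$ such that, for
all $K$,
\[
 F(\{x\}\cup K)\doteq g_x^+\qquad\text{on }(-\infty,\min K).
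\]
The $g_x^+$ are linearly independent, since their supports start at distinct
points.

Let $K$ lie to the right of $a$. The $k+1$ distributions $F(\{a_i\}\cup K)$ are
linearly independent for the same reason. By Lemma~\ref{lem:windows} they form a
basis of $V_F(a\cup K)$. Expanding $F(a)$ in this basis gives
\begin{equation}\label{eq:expand}
 F(a)=\sum_{i=0}^kc_ig_{a_i}^+
\end{equation}
on $(-\infty,\min K)$. The coefficients are unique, so they do not depend on $K$,
and \eqref{eq:expand} holds on $\bR$. Clearly $c_0\neq0$. If $c_k=0$, then
$F(a)\in V_F(\{a_0,\ldots,a_{k-1}\}\cup K)$. The windows of this set end at
distinct points of $K$, so $\max\supp F(a)\in K$, which is false. Thus the measures
$\mu_a=\sum_ic_i\delta_{a_i}$ charge $a_0$ and $a_k$. They also satisfy (ii).

\textsc{Part II: The space $U$.}
Define $A(Y)$ from these measures as in Section~\ref{sec:general}, and put
$U=A(X)$. Let $S$ be finite with $|S|\geq k$. Since $c_0c_k\neq0$, a function on $k$
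consecutive points of $S$ has exactly one extension in $A(S)$. So $\dim A(S)=k$,
and every $u\in A(S)$ extends to a member of $A(S\cup K)$, where $K$ is a set of
$k$ points to the right of $S$.

Suppose that $u$ vanishes on a set $T\subset S$ of $k$ points. The measures
$\mu_{T\cup\{y\}}$, $y\in K$, show that the extension vanishes on $K$, and hence
everywhere. So $A(S)\to\bF^T$ is bijective for all finite $S\supset T$. Therefore
$U\to\bF^T$ is bijective, $U$ is a Haar space of dimension $k$, and
$\mu_a\doteq[a]_U$. Fix a basis $u_1,\ldots,u_k$ of $U$.

\textsc{Part III: The distributions $v_j$.}
Let $\varphi$ be a test function supported in $(t,\infty)$. By \eqref{eq:expand},
the function $x\mapsto\langle g_x^+,\varphi\rangle$ is annihilated by all $[a]_U$
with $a_k<t$. So on $X\cap(-\infty,t)$ it coincides with a unique member
$\sum_jv_j(\varphi)u_j$ of $U$, which does not depend on $t$. On $(t,\infty)$, each
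functional $v_j$ is a fixed linear combination of $k$ of the $g_x^+$. Hence it is a
distribution on $\bR$.

By construction, $g_x^-=\sum_ju_j(x)v_j-g_x^+$ vanishes on $(x,\infty)$. Since
$F(a)=-\sum_ic_ig_{a_i}^-$ and $a_k\in\supp F(a)$, we have
$a_k\in\supp g_{a_k}^-$. Every $x\in X$ occurs as some $a_k$, so (2) holds.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:appendix}

\subsection{A family of boundary rules}
The following construction is a version of the one in \cite[Appendix~A]{KP}. Let
$p+m+q=k$ with $p\geq2$ and $m\geq1$. Let $P,L,U$ satisfy (A1) and (A2), where $U$
is a Haar space. Let $\cA\subset\cP_p(X)$ be translation invariant, and suppose
that for every $(s_0,\ldots,s_p)\in\cA$:
\begin{enumerate}
\item[($\alpha$)] $(s_0,\ldots,s_{p-1},y)\in\cA$ for all $y\in X\cap(s_{p-1},s_p)$;
\item[($\beta$)] deleting a point $s_i$ with $i<p$ and appending a point $y>s_p$
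 never gives a member of $\cA$.
\end{enumerate}
For finite $S=\{s_0<s_1<\cdots\}$ with $|S|\geq k$, put
\[
 C(S)=\begin{cases}
  \{s_0,\ldots,s_{p-2},s_p\}&\text{if }(s_0,\ldots,s_p)\in\cA,\\
  \{s_0,\ldots,s_{p-2},s_{p-1}\}&\text{otherwise}.
 \end{cases}
\]

It suffices to check \eqref{eq:heredity} when one point is deleted. The points
$s_0,\ldots,s_{p-2}$, if kept, stay among the first $p-1$ points and so stay in
$C$. In the first case, $s_p$ stays in $C$ when a later point is deleted, and by
($\beta$) also when an earlier point is deleted. In the second case, $s_{p-1}$
stays in $C$ when an earlier point is deleted, and by ($\alpha$) also when a later
point is deleted.

Hence the spaces $B^-(S)$ of functions supported on $C(S)$ form a left boundary
rule. It is dilation invariant if $\cA$ is. Let $B^+$ be standard. Since
$p+1\leq k-q$, the set $C(S)$ is disjoint from the last $q$ points of $S$, and (A3)
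follows from the Haar property. For the resulting solution,
\[
 F(a)\doteq g*[a_{p-1},a_{p+1},\ldots,a_{p+m}]_U
 \qquad\text{if }(a_0,\ldots,a_p)\in\cA.
\]
These are exactly its exceptional tuples. The same construction can be made on the
right, with $q$ in place of $p$.

\subsection{Translation invariance and $p\geq2$}\label{ss:ex1}
Fix a positive $h\in X$, and define $\cA$ by
\begin{equation}\label{eq:A}
 s_{p-1}-s_{p-2}=2h,\qquad s_p-s_{p-1}\leq h.
\end{equation}
Condition ($\alpha$) is clear. After a deletion as in ($\beta$), the last gap
between the remaining $p$ points is at most $h$ or larger than $2h$. So ($\beta$)
holds. This shows that the bound $\max(p,q)\leq1$ in Theorem~\ref{thm:trans}(c) is
sharp.

\subsection{The proof of part (a)}
From now on take $p=k_\ell$, $m=k_r-k_\ell$ and $P/L=z^{n-m}$, and let $U$ be the
space of polynomials of degree less than $m$. By symmetry we may assume that
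$p\geq q$.

Let $p\geq3$, and define $\cA$ by \eqref{eq:A} with $h=s_{p-2}-s_{p-3}$. This set is
dilation invariant and satisfies ($\alpha$). Put $d=s_p-s_{p-1}\in(0,h]$. After a
deletion as in ($\beta$), the last two gaps between the remaining $p$ points are
$(2h,d)$, $(3h,d)$ or $(h,2h+d)$. The second is never twice the first, so ($\beta$)
holds.

Choose $a_0$ and all gaps of $a$ except $a_{p-1}-a_{p-2}$ freely in
$\{1,\ldots,\lfloor\nu/(k+2)\rfloor\}$, and let the equation in \eqref{eq:A}
determine the remaining gap. Then $a\subset\{1,\ldots,\nu\}$. At least half of these
$\lfloor\nu/(k+2)\rfloor^k$ tuples satisfy the inequality in \eqref{eq:A}. This
proves (a).

\subsection{The proof of part (b)}\label{ss:ex3}
Let $p\geq4$. Call two finite sets \emph{similar} if an increasing affine map takes
one onto the other. Let $O_1,O_2,\ldots$ be a base of non-empty open sets of
$\cP_{p-1}(\bR)$. We choose rational tuples $b^{(\nu)}\in O_\nu$ inductively so that
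the sets $b^{(\nu)}\setminus\{b^{(\nu)}_i\}$ are not similar for distinct pairs
$(\nu,i)$.

This is possible because a set of $p-1\geq3$ points changes its similarity class
when exactly one point is moved slightly. So each of the finitely many similarities
to be avoided at step $\nu$ holds only on a closed set with empty interior.

Let $\mathcal T$ consist of all tuples $\eta b^{(\nu)}+\tau$ with $\eta,\tau\in X$
and $\eta>0$. If two members of $\mathcal T$ share $p-1$ points, these points come
from the same pair $(\nu,i)$. The two affine maps then agree, and the two members
are equal. Hence
\[
 \cA=\{(s_0,\ldots,s_p)\in\cP_p(X):(s_0,\ldots,s_{p-1})\in\mathcal T\}
\]
satisfies ($\beta$). It also satisfies ($\alpha$) and is invariant under
translations and dilations. Since $\mathcal T$ is dense in $\cP_{p-1}(X)$, the
exceptional tuples are dense in $\cP_k(X)$. This proves (b).\qed

\end{document}
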